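# Impenetrable walls for any number of vortices in a trapped Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two same-sign point vortices in a harmonic trap have revealed a wall in phase space, on one side of which the two orbits never meet. We prove that such walls exist for any number of vortices and persist for all time in the two-dimensional Gross–Pitaevskii equation in the Thomas–Fermi regime. There is one wall for each integer $k\ge0$. Every solution below it keeps exactly $k+1$ vortices inside an explicit vortex-free annulus. Only the energy and angular momentum of the data are restricted, so sound, antivortices, and nucleation at the edge are allowed. The annuli are asymptotically optimal, and the wall energies are found with vanishing error. The wall with $k=0$ reduces near the trap center to the point-vortex wall.

## I. INTRODUCTION

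Point vortices have served as a model of planar flow since the work of Helmholtz and Kirchhoff [1]. They are especially natural in superfluids, where circulation is quantized [2]. In atomic Bose–Einstein condensates, individual vortices can be followed in real time [3], and the model accounts for the observed symmetry breaking of corotating pairs [4].

Murray *et al.* [5] integrated the two-vortex equations at one interaction strength and found two types of motion. The vortices either share an annulus or remain in disjoint annuli, and an impenetrable wall separates the two types. Ryabov and Sokolov [6] later obtained the bifurcation diagram of this integrable system for all interaction strengths.

These results concern two degrees of freedom. A condensate has infinitely many, and its vortices can radiate sound, annihilate, and enter or leave the cloud. Rigorous motion laws have been derived from the Gross–Pitaevskii (GP) equation for uniform [7] and trapped [8] condensates. The trapped result of Jerrard and Smets [8] requires nearly the least energy compatible with the initial vortices. It covers at most of order $\ln\ln(1/\varepsilon)$ precession periods, where $\varepsilon$ is the relative core size. It therefore does not decide whether a wall is permanent.

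Here we show that it is. Theorem 1 extends the point-vortex barrier to $N$ vortices. Our main results are Theorems 2 and 3, which give the vortex-free annuli of the GP equation and the sharp wall energies. To our knowledge, no such all-time classification has been given before.

Excluding regions of space by conservation laws is an idea that goes back to Hill [9]. The leading energy and angular momentum of a trapped vortex are well known [10]. Our treatment of the condensate edge and of a central vortex cluster builds on the static theory of rotating condensates [11,12].

Section II introduces the models and the published estimates that we use. Section III contains the results and proofs, and Sec. IV discusses their scope.

## II. MODELS

Lengths are in units of the Thomas–Fermi radius. For a position $z\in\mathbb C$ we write $r=|z|$ and $\rho=1-r^2$.

### A. Point-vortex model

With $c=\Omega_{\rm int}/\Omega_0>0$, the model of Refs. [4,5] for $N$ unit vortices has the Hamiltonian

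$$H=\frac12\sum_j\ln(1-r_j^2)-c\sum_{i<j}\ln|z_i-z_j|. \tag{1}$$

It also conserves $L=\sum_jr_j^2$.

### B. Gross–Pitaevskii model

We consider

$$i\partial_t\psi=-\Delta\psi+\varepsilon^{-2}(|\psi|^2-\rho)\psi \tag{2}$$

on the whole plane, with $\psi,\nabla\psi,r\psi\in L^2$. Solutions are global and conserve [13]

$$\mathcal E(\psi)=\int\frac{|\nabla\psi|^2}{2}+\frac{|\psi|^4-2\rho|\psi|^2}{4\varepsilon^2},\qquad \lambda=\frac2\pi\int{\rm Im}(\bar\psi\,\partial_\theta\psi).$$

To leading order, $\lambda$ is the angular momentum per atom in units of $\hbar$.

Let $\eta$ be the unique positive minimizer of $\mathcal E$ [11]. By rearrangement it is radial and nonincreasing. With $\psi=\eta v$, the excitation energy is [11,14]

$$E=\mathcal E(\psi)-\mathcal E(\eta)=\int\frac{\eta^2|\nabla v|^2}{2}+\frac{\eta^4(1-|v|^2)^2}{4\varepsilon^2}. \tag{3}$$

All limits refer to $\varepsilon\to0$, and $C$ denotes constants independent of $\varepsilon$ and of time. We set

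$$\ell=\ln(1/\varepsilon),\qquad \kappa=\frac{\ln\ell}{\ell},\qquad \delta=\ell^{-3},\qquad e=\frac{E}{\pi\ell}.$$

As in Refs. [7,8], vortices are identified through the vorticity $Jv=\det\nabla v=\frac12{\rm curl}\,{\rm Im}(\bar v\nabla v)$. Fix $n\ge3$, as large as desired. A *vortex list* of $\psi$ is a finite set of points $z_i$ in the unit disk, with nonzero integers $d_i$, such that

$$\Big|\int\varphi\,Jv-\pi\sum_id_i\varphi(z_i)\Big|\le\ell^{-n}\,{\rm Lip}\,\varphi \tag{4}$$

for every Lipschitz $\varphi$ that vanishes where $\rho\le2\delta$. An entry counts as $|d_i|$ vortices with the sign of $d_i$. We call $\rho(z_i)$ their *density*.

We use three published results. In them,

$$I_\varepsilon(v,U)=\int_U\frac{|\nabla v|^2}{2}+\frac{(1-|v|^2)^2}{4\varepsilon^2}.$$

**(i) Ground state** [11]. For $r\le1-\varepsilon^{1/3}$, one has $\eta^2=\rho\,[1+O(\varepsilon^{1/3})]$.

**(ii) Vortex balls** (Theorems 4.1 and 6.1 of Ref. [15]). Let $v$ be smooth on a disk $U$, with $I=I_\varepsilon(v,U)\le\varepsilon^{-1/2}$, and let $\varepsilon^{1/4}<h<1$. For small $\varepsilon$ there are points $\zeta_j\in U$ and nonzero integers $n_j$ such that $m=\sum|n_j|\le CI/\ln(1/\varepsilon)$ and

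$$I\ge\pi m\Big[\ln\frac{h}{m\varepsilon}-C\Big],\qquad \Big|\int_U\varphi Jv-\pi\sum n_j\varphi(\zeta_j)\Big|\le Ch(1+I)\,{\rm Lip}\,\varphi$$

for all $\varphi$ vanishing on $\partial U$. The constants are universal.

**(iii) Core energy** [16,17]. On the unit disk, the minimum of $I_\varepsilon$ with boundary value $z/|z|$ is $\pi\ln(1/\varepsilon)+\gamma+o(1)$, which defines the constant $\gamma$. Suppose $Jv_\varepsilon$ tends to a point mass $\pi d$ at the center, with integer $d\ge1$, in the norm dual to Lipschitz functions vanishing on the boundary. Then

$$\liminf\,[I_\varepsilon(v_\varepsilon)-\pi d\ln(1/\varepsilon)]\ge\gamma .$$

For $d\ge2$ the left side is $+\infty$.

## III. RESULTS

We begin with point vortices, where the mechanism is simplest. We then treat the GP equation, first to leading order in $\ell$ and then with vanishing error in the energy.

### A. Point-vortex wall

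**Theorem 1.** *Let $N\ge2$, $0<L<2$, and*

$$H_N(L)=\ln\Big(1-\frac L2\Big)-\frac c4N(N-1)\ln\frac{2L}{N-1}.$$

*If $H<H_N$, then throughout the motion one fixed vortex has $r^2\ge L/2+g$ and all others have $r^2\le L/2-g$, where*

$$g=(1-L/2)\sqrt{1-\exp[2(H-H_N)]}.$$

*If $N=2$, $c\le1$, and $H>H_2$, both vortices sweep the same annulus.*

*Proof.* We have $\sum_{i<j}|z_i-z_j|^2\le NL$. The arithmetic–geometric mean inequality and Eq. (1) then give

$$\prod_j(1-r_j^2)\le(1-L/2)^2-g^2 .$$

Let $p=\max r_j^2$. If $p\le L/2$, concavity gives $\ln(1-r_j^2)\ge(2r_j^2/L)\ln(1-L/2)$ for every $j$. The product would be at least $(1-L/2)^2$, which is impossible.

Hence $p>L/2$. The product is at least $(1-p)(1-L+p)=(1-L/2)^2-(p-L/2)^2$, so $p\ge L/2+g$. The other squared radii sum to at most $L/2-g$, and continuity prevents any exchange.

For $N=2$, put $u=r_1^2-r_2^2$, $D=|z_1-z_2|^2$, and $Y=2\,{\rm Im}(\bar z_1z_2)$. Modulo rotations, the flow is Hamiltonian on the sphere $(L-D)^2+Y^2+u^2=L^2$. On an energy level,

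$$u^2=\Phi(D)=(2-L)^2-4\exp(2H)D^c,\qquad Y^2=D(2L-D)-\Phi(D).$$

If $H>H_2$, then $\Phi$ has a simple zero $D_0<2L$. For $c\le1$, the expression for $Y^2$ is concave, negative at $0$, and positive at $D_0$. It thus has exactly one zero in between, and that zero is simple. The level is therefore one regular closed curve, symmetric under $u\to-u$, and the orbit covers all of it. ∎

The value $H_2$ is the critical value of the symmetric pair found in Ref. [6]. The wall $H=H_2$ reads

$$u^2=(2-L)^2\big[1-(D/2L)^c\big]. \tag{5}$$

In the variables of Ref. [5], $u=L\cos2\phi$ and $D=L(1-\sin2\phi\cos\theta_{21})$. For $c=0.1$, $\phi=0.418\pi$, and $\theta_{21}=\pi$, Eq. (5) gives $L\approx0.327$. This lies between the shared orbit at $L=0.325$ and the separated orbit at $L=0.37$ reported there.

### B. Vortex-free annuli

**Theorem 2.** *Fix $M$ and $n$. There is a constant $C$ such that the following holds for small $\varepsilon$. Let $\psi$ solve Eq. (2) with $e\le M$, let $k\ge0$ be an integer, and put*

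$$A=e-k+C\kappa,\qquad Q=\lambda-k-C\kappa.$$

*Suppose $2Q>A^2$, and define*

$$\rho_\pm=\tfrac12\Big(A\pm\sqrt{2Q-A^2}\Big). \tag{6}$$

*Then at every time $\psi$ has a vortex list with exactly $k+1$ vortices in $\rho\ge\rho_+$, all positive, and with all other vortices in $\rho\le\rho_-$.*

To leading order the walls are thus the curves

$$e=k+\sqrt{2(\lambda-k)},\qquad k<\lambda<k+2 .$$

The proof uses two lemmas. The first converts the conservation laws into constraints on vortex positions.

**Lemma 1.** *For small $\varepsilon$, every state with $e\le M$ has a vortex list satisfying*

$$\sum_i|d_i|\rho(z_i)\le e+C\kappa,\qquad \sum_id_i\rho(z_i)^2=\lambda+O(\ell^{-2}). \tag{7}$$

*Proof.* By approximation in the energy space, we may take $\psi$ smooth and compactly supported.

*The list.* Put $\varepsilon'=\varepsilon\ell^2$ and $U=\{\rho>\delta\}$. By (i), $\eta^2\ge\delta/2\ge\ell^{-4}$ on $U$. There the integrand of Eq. (3) is at least $\eta^2$ times that of $I_{\varepsilon'}$, so $I_{\varepsilon'}(v,U)\le C\ell^4$.

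Apply (ii) with $\varepsilon'$ and $h=\ell^{-n-12}$. This gives points $\zeta_j$ with $\sum|n_j|\le C\ell^3$ and vorticity error $C\ell^{-n-8}{\rm Lip}\,\varphi$.

Surround each $\zeta_j$ by a disk of radius $h'=\ell^{-n-7}$. Whenever two disks meet, replace them by a disk that contains both and has the sum of their radii. We end with disjoint disks $V_i$ of total radius at most $C\ell^{-n-4}$.

Let $z_i$ be the center of $V_i$ and $d_i$ the sum of the $n_j$ in it. Discard the disks with $d_i=0$ or $\rho(z_i)\le2\delta$. The remaining disks lie in $U$, and Eq. (4) holds with the smaller error $C\ell^{-n-1}$.

*Energy.* Let $\varphi_i=\min\{1,{\rm dist}(z,\mathbb C\setminus V_i)/h'\}$. It equals $1$ at every $\zeta_j\in V_i$, so $\int\varphi_iJv=\pi d_i+o(1)$.

Apply (ii) again in $V_i$ alone, with the same $h$. Testing with $\varphi_i$ shows that the new total degree satisfies $|d_i|\le m\le C\ell^3$. Hence

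$$I_{\varepsilon'}(v,V_i)\ge\pi|d_i|(\ell-C\ln\ell).$$

On $V_i$ we have $\eta^2\ge\rho(z_i)(1-C/\ell)$. Summing over $i$ proves the first relation in Eq. (7).

*Angular momentum.* Let $\xi(r)=4\int_r^\infty r'\eta(r')^2dr'$. Integration by parts gives $\pi\lambda=\int\xi Jv$.

For $r^2\ge1+\delta$, the function $\exp(-r^2/2\delta)$ is a supersolution of $-\Delta+\varepsilon^{-2}(r^2-1)$, and $\eta$ is a subsolution. The maximum principle gives

$$\eta(r')^2\le\eta(r)^2\exp[-(r'^2-r^2)/\delta]\qquad\text{for } r'^2\ge r^2\ge1+\delta .$$

Together with the monotonicity of $\eta$, this yields

$$\xi\le\big(2\max\{\rho,0\}+4\delta\big)\eta^2 \tag{8}$$

everywhere. By (i), it follows that $\xi=\rho^2+O(\delta^2)$ on $U$.

Let $\chi$ rise linearly from $0$ at $\rho=2\delta$ to $1$ at $\rho=3\delta$, and be constant on either side. Since $|Jv|\le|\nabla v|^2/2$, Eq. (8) gives

$$\Big|\int(1-\chi)\xi Jv\Big|\le10\delta E=O(\ell^{-2}).$$

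The function $\chi\xi$ has a bounded Lipschitz constant and equals $\rho^2+O(\delta\rho)$ at each $z_i$. Using it in Eq. (4) proves the second relation. ∎

The second lemma reduces any number of vortices to two. Order the densities as $1\ge x_1\ge x_2\ge\dots\ge0$, with multiplicity and padded by zeros. Let $s_j=\pm1$ be the signs.

**Lemma 2.** *Suppose $\sum x_j\le k+A$ and $\sum s_jx_j^2\ge k+Q$. Put $y=x_{k+1}$, $x=x_{k+2}$, $w=y-x$, and $\tau=x+y-A$.*

*(a) With $\mu=y$ for $\tau\le0$ and $\mu=1-x$ for $\tau>0$,*

$$2Q-A^2\le w^2-\tau^2-2\mu|\tau|. \tag{9}$$

*(b) If $Q>0$ and $y\ge A/2$, the first $k+1$ signs are positive.*

*(c) If $2Q>A^2$, then $y\ge\rho_+$ and $x\le\rho_-$, with $\rho_\pm$ as in Eq. (6).*

*Proof.* Let $B=\sum_{j\le k}(1-x_j)$. Then $x\le\sum_{j\ge k+2}x_j\le A+B-y$, so $B\ge\max\{\tau,0\}$. Moreover,

$$\sum_{j\le k}x_j^2\le k-(1+y)B,\qquad \sum_{j\ge k+2}x_j^2\le x(A+B-y).$$

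Consequently,

$$Q\le\sum_jx_j^2-k\le y^2+x(A-y)-(1+w)\max\{\tau,0\}. \tag{10}$$

Substituting $A=x+y-\tau$ gives (a).

If one of the first $k+1$ signs is negative, Eq. (10) holds with $Q+2y^2$ on the left. For $y\ge A/2$ its right side is at most $2y^2$. This proves (b).

In both cases of (a), $\mu\ge w$. If $2Q>A^2$, Eq. (9) forces $w>|\tau|$ and $2Q-A^2\le(w-|\tau|)^2$. Since $2y-A=w+\tau$ and $A-2x=w-\tau$, part (c) follows. ∎

*Proof of Theorem 2.* Apply Lemma 1 to $\psi(t)$. Since $e$ and $\lambda$ are conserved, Lemma 2(b,c) applies with the same $A$ and $Q$ at every time. ∎

### C. Sharp location of the walls

Close to a wall, the interaction between vortices matters. It is described by the Green function of the unit disk for

$$-\nabla\cdot\big(\rho^{-1}\nabla G(z,z')\big)=2\pi\,\delta^{(2)}(z-z'),$$

defined as the increasing limit of the Dirichlet Green functions of smaller concentric disks.

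The function $G/\sqrt{\rho(z)\rho(z')}$ is the Green function of $-\Delta+(2+r^2)/\rho^2$. It is therefore positive, symmetric, and bounded by that of $-\Delta$. Interior elliptic estimates give

$$G(z,z')=-\sqrt{\rho(z)\rho(z')}\,\ln|z-z'|+S(z,z'), \tag{11}$$

with $S$ locally Lipschitz. We need three further properties.

- The function $\rho^2$ is a supersolution, since $-\nabla\cdot(\rho^{-1}\nabla\rho^2)=8$. Hence $G\le C\rho^2$ near the edge, for $z'$ in a compact set. Scaled interior estimates then give $|\nabla G|\le C\rho$.
- At fixed radii, $G$ is smallest when the two points lie on opposite rays. This follows from reflection in a diameter and the maximum principle.
- Direct integration gives $G(z,0)=-\ln r-\rho/2$, so $S(0,0)=-1/2$.

Define the radial function $\sigma(z)=\rho\,(\gamma+\frac\pi2\ln\rho)+\pi S(z,z)$ and the constants

$$b_k=\min_{\zeta\in\mathbb C^k}\Big[\sum_j|\zeta_j|^2-2\sum_{i<j}\ln|\zeta_i-\zeta_j|\Big],\qquad b_0=b_1=0 .$$

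For $k<\lambda<k+2$, put

$$\bar\rho=\sqrt{(\lambda-k)/2},\qquad a=\sqrt{1-\bar\rho},\qquad \nu=1/\bar\rho-1 .$$

The energy of the $k$th wall is

$$\begin{aligned}E_k(\lambda)={}&\pi\ell(k+2\bar\rho)+2\sigma(a)+2\pi G(a,-a)+k\sigma(0)+4\pi kG(a,0)\\&+\pi b_k+\frac\pi2k(k-1)\big[\ln(\nu\ell)-1\big].\end{aligned} \tag{12}$$

It describes a symmetric pair of radius $a$ around a tight central cluster of $k$ vortices.

**Theorem 3.** *Fix $k\ge0$, $0<\alpha'<\alpha$, $0<\rho_0<1/2$, and a sufficiently large $n$. Let $\rho_0\le\bar\rho\le1-\rho_0$. For $k=0$, the upper limit may be raised to $1-\ell^{-3/4}$. Put*

$$g=\sqrt{\alpha'\bar\rho/(\pi\ell)} .$$

*(a) For small $\varepsilon$, every solution of Eq. (2) with $E\le E_k(\lambda)-\alpha$ has at every time a vortex list with exactly $k+1$ vortices in $\rho\ge\bar\rho+g$, all positive, and with all others in $\rho\le\bar\rho-g$.*

*(b) There are states with angular momentum $\lambda+O(\ell^{-2})$ and energy $E_k(\lambda)+o(1)$ in which two vortices share a circle $\rho=\bar\rho+O(1/\ell)$.*

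We first refine the energy estimate. Let

$$\mathcal H(z_1,\dots,z_N)=\sum_j\big[\pi\ell\rho(z_j)+\sigma(z_j)\big]+2\pi\sum_{i<j}G(z_i,z_j).$$

**Lemma 3.** *Fix $N$, $C_0$, and a compact subset $K$ of the open unit disk. Let $n$ be sufficiently large.*

*(a) Suppose a vortex list consists of positive vortices $z_1,\dots,z_N\in K$ and others of total density $o(1)$. If $E\le\pi\ell\sum_{j\le N}\rho(z_j)+C_0\ln\ell$, then for small $\varepsilon$ these $N$ points are at least $\ell^{-n}$ apart, and $E\ge\mathcal H-o(1)$.*

*(b) Any $N$ points of $K$ that are at least $1/\ell$ apart form the vortex list of a state with $E=\mathcal H+o(1)$ and $\lambda=\sum\rho(z_j)^2+O(\ell^{-2})$.*

*Proof.* (a) It suffices to argue along subsequences. Choose $q_0\ge2$ with $2\pi q_0\min_K\rho>C_0$, and take $n\ge q_0+2$.

We may assume that all ratios $\ln|z_i-z_j|/\ln\ell$ converge in $[-\infty,0]$. Pick $q\in(q_0,q_0+1)$ such that $-q$ is not one of the limits, and put $h=\ell^{-q}$. The points then form clusters of diameter $o(h)$ at mutual distances much greater than $h$.

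For cluster $\beta$, let $z_\beta$ be a member, $d_\beta$ the number of members, and $\rho_\beta=\rho(z_\beta)$. Let $B_\beta$ be the disk of radius $h$ about $z_\beta$.

*Inside the disks.* On $B_\beta$ we have $\eta^2=\rho_\beta[1+O(h)]$, and $h\ell\to0$. By Eq. (4), result (iii) applies after rescaling $B_\beta$ to the unit disk. The energy in $B_\beta$ is therefore at least

$$\rho_\beta\big[\pi d_\beta\ln(h\sqrt{\rho_\beta}/\varepsilon)+\gamma\big]-o(1). \tag{13}$$

*Outside the disks.* Let $\Psi=\sum_\beta d_\beta G(\cdot,z_\beta)$ and

$$\Psi_\beta=d_\beta\big[\rho_\beta\ln(1/h)+S(z_\beta,z_\beta)\big]+\sum_{\beta'\ne\beta}d_{\beta'}G(z_\beta,z_{\beta'}).$$

For $h\le|z-z_\beta|\le2h$, Eq. (11) shows that $\Psi$ equals $\Psi_\beta-d_\beta\rho_\beta\ln(|z-z_\beta|/h)$ plus a remainder of size $o(1)$ and gradient $o(1/h)$. The flux of $-\nabla\Psi/\rho$ out of $B_\beta$ is exactly $2\pi d_\beta$. Integration by parts gives

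$$\int_{\{r<1\}\setminus\bigcup B_\beta}\frac{|\nabla\Psi|^2}{\rho}=2\pi\sum_\beta d_\beta\Psi_\beta+o(1). \tag{14}$$

Modify $\Psi$ by switching off the remainder across each of these annuli, setting it equal to $\Psi_\beta$ in $B_\beta$, and multiplying by the edge cutoff $\chi$. The result $\tilde\Psi$ has Lipschitz constant $O(1/h)$ and still satisfies Eq. (14).

Use $\tilde\Psi$ in Eq. (4). The other vortices contribute $o(1)$, because $\tilde\Psi\le C\rho^2$ near the edge. An integration by parts gives

$$2\pi\sum_\beta d_\beta\Psi_\beta+o(1)=2\int\tilde\Psi Jv\le\int|\nabla\tilde\Psi|\,|v|\,|\nabla v|\le E_{\rm out}+\int\frac{|v|^2|\nabla\tilde\Psi|^2}{2\eta^2},$$

where $E_{\rm out}$ is the energy outside the disks. By (i) and Eq. (3), replacing $|v|^2/\eta^2$ by $1/\rho$ costs at most $\varepsilon^{1/3}$ times a power of $\ell$. Thus

$$E_{\rm out}\ge\pi\sum_\beta d_\beta\Psi_\beta-o(1). \tag{15}$$

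Adding Eqs. (13) and (15) and using $G\ge0$, we find

$$E\ge\pi\ell\sum_j\rho(z_j)+\pi q\ln\ell\sum_\beta d_\beta(d_\beta-1)\rho_\beta-C .$$

The choice of $q_0$ forces every $d_\beta=1$. The sum of Eqs. (13) and (15) is then $\mathcal H-o(1)$.

(b) Take $h=\ell^{-n-2}$ and all $d_\beta=1$. Define a phase by $\nabla\Theta=(\partial_2\Psi,-\partial_1\Psi)/\rho$. It winds by $2\pi$ around each $z_j$.

On $h\le|z-z_j|\le2h$, the difference $\Theta-\arg(z-z_j)$ has gradient $o(1/h)$. We can therefore make it constant on $\partial B_j$ at an energy cost $o(1)$.

Set $v=\exp(i\Theta)$ outside the disks for $\rho\ge\delta$, and continue $v$ outward as a constant along each ray. The continuation has bounded gradient and costs $o(1)$ by Eq. (8). Inside $B_j$, use the rescaled minimizer from (iii) with core parameter $\varepsilon/\sqrt{\rho(z_j)}$ and matching phase.

Result (iii) and Eq. (14) give $E=\mathcal H+o(1)$. The vorticity is supported in the disks, with integral $\pi$ and absolute integral $O(\ell)$ in each. This gives Eq. (4), and $\pi\lambda=\int\xi Jv$ gives the value of $\lambda$. ∎

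*Proof of Theorem 3.* We have $E_k\le\pi\ell(k+2\bar\rho)+C_1\ln\ell$, with $C_1$ independent of $n$. Take $n$ as in Lemma 3 with $N=k+2$, $C_0=C_1+1$, and $K=\{\rho\ge\rho_0/2\}$. At any time, Lemma 1 gives a list with

$$\sum x_j\le k+2\bar\rho+C\kappa,\qquad \sum s_jx_j^2=k+2\bar\rho^2+O(\ell^{-2}). \tag{16}$$

*Step 1: Structure of a state with a vortex in the annulus.* Suppose that along a sequence $\varepsilon\to0$, at arbitrary times, some vortex has density $\bar\rho+p$ with $|p|<g$. Remove it from the list.

Lemma 2 applies to the rest with $A=\bar\rho+o(1)$ and $Q=\bar\rho^2-o(1)$. It yields $k+1$ positive vortices of density at least $\bar\rho-o(1)$.

If $k\ge1$, apply the lemma again with $k-1$ in place of $k$, $A=1+\bar\rho+o(1)$, and $Q=1+\bar\rho^2-o(1)$. This shows that $k$ of these vortices tend to the center.

By Eq. (16), the remaining one has density $y=\bar\rho+o(1)$, all further vortices have total density $T=o(1)$, and the removed vortex is positive.

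Let $P$ be the sum of $r^2$ over the $k$ central vortices. The second relation in Eq. (16) becomes

$$(\bar\rho+p)^2+y^2=2\bar\rho^2+2P+O(P^2+T^2+\ell^{-2}).$$

Solving for $y$, the total density of the $k+2$ principal vortices is

$$k+2\bar\rho+\nu P-\frac{p^2}{\bar\rho}+O(P^2+T^2+|p|P+\ell^{-3/2}). \tag{17}$$

Here $\nu$ is bounded below if $k\ge1$, and $P=0$ if $k=0$. The first relation in Eq. (16) therefore gives $P+T=O(\kappa)$. The error in Eq. (17) is thus $o(1/\ell)$, and Lemma 3(a) gives $E\ge\mathcal H-o(1)$.

*Step 2: Its energy.* Let $z_1,z_2$ be the two vortices near the circle $r=a$. We claim that

$$G(z_1,z_2)\ge G(a,-a)-o(1).$$

It suffices to consider opposite rays. If $a$ stays away from zero, the claim follows by continuity. If $a\to0$, then $k=0$, and Eq. (17) gives $r_1^2+r_2^2=2a^2+O(1/\ell)$. Since $\ell a^2\to\infty$, we have $r_1+r_2\le2a[1+o(1)]$, and the claim follows from Eq. (11).

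For the central vortices, $\rho=1-O(\kappa)$ and $|\ln|z_i-z_j||\le n\ln\ell$. Equation (11) and the substitution $\zeta_j=\sqrt{\nu\ell}\,z_j$ give

$$\pi\ell\nu P+2\pi\sum_{\text{central }i<j}G(z_i,z_j)\ge\pi b_k+\frac\pi2k(k-1)[\ln(\nu\ell)-1]-o(1).$$

The other terms of $\mathcal H$ agree with those of Eq. (12) up to $o(1)$, by continuity. Hence

$$E\ge E_k-\frac{\pi\ell p^2}{\bar\rho}-o(1)\ge E_k-\alpha'-o(1).$$

This contradicts $E\le E_k-\alpha$. The annulus $|\rho-\bar\rho|<g$ is therefore empty.

*Step 3: The number inside.* Apply Lemma 2 to the full list with $A=2\bar\rho+C\kappa$ and $Q=2\bar\rho^2-C\kappa$. The left side of Eq. (9) is $O(\kappa)$.

If $x_{k+1}$ and $x_{k+2}$ lay on the same side of the annulus, we would have $|\tau|-w\ge g$. The right side of Eq. (9) would then be at most $-|\tau|(|\tau|-w+2\mu)$. This equals $-|\tau|A$ for $\tau<0$ and $-\tau(2-A)$ for $\tau>0$.

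The second case cannot occur for $k=0$, and $2-A$ is bounded below for $k\ge1$. Since $|\tau|\ge g\gg\kappa$, either case is a contradiction. Exactly $k+1$ vortices thus lie inside, and Lemma 2(b) gives their signs. This proves (a).

*Step 4: Sharpness.* Place $k$ vortices at $\zeta_j/\sqrt{\nu\ell}$, where $\zeta$ attains $b_k$. Add a diametrically opposite pair with a common radius chosen so that $\sum\rho^2=\lambda$. The pair has density $\bar\rho+P/(2\bar\rho)+O(\ell^{-2})$, and $\mathcal H=E_k+o(1)$. Lemma 3(b) proves (b). ∎

**Optimality of the annuli.** Let $e$ and $\lambda$ be limiting values along some sequence of states. Consider a circle $\rho=p\in(0,1]$ with $p^2\le\lambda$. For $\lambda\ge1$ this includes every circle. Choose an integer $k\ge0$ and $p'\in[0,1]$ with $\lambda=k+p^2+p'^2$.

Suppose first that $e<k+p+p'$. Put $A=e-k$ and $Q=\lambda-k$. Equation (7) gives $A\ge Q>0$, so $A^2<(p+p')^2\le2Q$. Lemma 2(c) gives $\rho_-\ge0$. On the quarter circle $x^2+y^2=Q$, the condition $x+y>A$ is equivalent to $\rho_-<x<\rho_+$. The circle $\rho=p$ is therefore forbidden by Theorem 2.

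Suppose instead that $e\ge k+p+p'$. Lemma 3(b) supplies states with $k$ vortices tending to the center and two at densities $p$ and $p'$, the last omitted if $p'=0$. The missing energy can be added by multiplying $v$ by $1+\beta f$, where $f\ge0$ is a smooth bump away from the vortices. This needs only $\beta=O(\varepsilon\sqrt\ell)$, which affects neither the list nor the limit of $\lambda$. Each such circle is thus either forbidden by Theorem 2 or occupied in states with the same limiting $e$ and $\lambda$.

**Relation to the point-vortex wall.** Take a two-vortex state from Lemma 3(b) in the range of Theorem 3, with $u=r_1^2-r_2^2=O(\ell^{-1/2})$. Then

$$E_0(\lambda)-E=\frac{\pi\ell u^2}{4\bar\rho}-2\pi\big[G(z_1,z_2)-G(a,-a)\big]+o(1). \tag{18}$$

When the right side exceeds a fixed positive number, the vortex-free annulus persists forever.

For $L=r_1^2+r_2^2$ of order $\ell^{-1/2}$, Eq. (11) turns the right side into $\frac\pi4[\ell u^2-4\ln(2L/D)]+o(1)$. The wall becomes

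$$u^2=\frac4\ell\ln\frac{2L}{D}.$$

This is the leading form of Eq. (5) with $c=1/\ell$. This range of $L$ contains the pitchfork of Ref. [4], which lies at $L=2\sqrt c/(2+\sqrt c)$.

## IV. DISCUSSION

The wall of Ref. [5] requires neither integrability nor the point-vortex approximation. A vortex at density $\rho$ costs energy proportional to $\rho$ and carries angular momentum $\rho^2$. Sharing a given angular momentum equally between two vortices is therefore expensive. By Lemma 1, sound and edge excitations with energy of order $\ell$ carry too little angular momentum to remove this barrier. Lemma 2 shows that additional vortices cannot remove it either, and each wall is set by one symmetric pair around a central cluster.

Three limitations should be noted. First, Theorems 2 and 3 are asymptotic, and we give no numerical bound on how small $\varepsilon$ must be. Second, Eq. (4) does not resolve neutral pairs much tighter than $\ell^{-n}$, or vortices where $\rho\le2\ell^{-3}$. Third, above a GP wall we prove that the conservation laws permit a common radius, but not that every solution reaches one.

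The proofs use only the instantaneous values of $E$ and $\lambda$. They therefore apply to any evolution that conserves angular momentum and does not increase $E$. Trap anisotropy breaks the first condition, and the lifetime of the walls in that case remains open. So does their fate for bending vortex lines in three dimensions.
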